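# Colevels of algebraic varieties and multiplicities of their equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that the equations of a variety have degrees $d_i$ and vanish to order $m_i$ along a subvariety of dimension $n$. We bound the Hodge and Frobenius colevels of the variety, in every cohomological degree, in terms of $n$ and the numbers $d_i-m_i+1$, and we give examples attaining the bounds. With $m_i=1$ the bounds sharpen the main theorems of Wan and Zhang in every characteristic. With higher multiplicities they can improve those theorems even for hypersurfaces and complete intersections. In characteristic $p$, the case of higher multiplicities requires either that $p$ be large or that the subvariety have equations of low degree.

## 1. Background and motivation

### 1.1 Hodge colevel and Frobenius colevel

Let $\Bbbk$ be $\mathbf C$ or $\overline{\mathbf F}_p$. We write $H^i_c$ for compactly supported singular or $\ell$-adic cohomology, with coefficients $\Lambda=\mathbf Q$ or $\mathbf Q_\ell$, where $\ell\ne p$.

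Over $\mathbf C$, such a group has *colevel* $\ge\mu$ if it equals the step $F^\mu$ of its Hodge filtration. Over $\overline{\mathbf F}_p$, the same words mean that, for a field of definition $\mathbf F_q$, all Frobenius eigenvalues are divisible by $q^\mu$ as algebraic integers. By Deligne's integrality theorem and its Hodge analogue, $H_c^{\dim X+j}(X)$ has colevel at least $\max\{0,j\}$; see [WZ, §1].

### 1.2 Earlier bounds

For $d_1\ge\dots\ge d_r\ge1$, put
$$\mu_j(N;d_1,\dots,d_r)=j+\max\Big\{0,\Big\lceil\frac{N-j-\sum d_i}{d_1}\Big\rceil\Big\}.$$
Let $X\subset\mathbf A^N$ be defined by equations of degrees at most $d_1,\dots,d_r$, and let $c$ be its codimension. The theorem of Ax and Katz [Ax, Ka] says that $q^{\mu_0}$ divides $|X(\mathbf F_q)|$. Esnault and Katz [EK] showed that $\mu_0$ bounds all the colevels of $X$, building in the Hodge case on [DD, ENS, dA]. Esnault and Wan [EW] obtained better bounds beyond the middle dimension for projective varieties.

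The best previous bounds in terms of degrees and dimension are due to Wan and Zhang [WZ], who first found them in rigid cohomology [WZ2]. Put $\rho_b=\#\{i>b:d_i=d_1\}$.

**Theorem 1.1** ([WZ, §2]). *The colevel of $H_c^{\dim X+j}(X)$ is at least $\mu_j(N-\rho_c;d_1,\dots,d_c)$. For $c\le b\le r$, the colevel of $H_c^{N-b}(X)$ is at least $\mu_0(N-\rho_b;d_1,\dots,d_b)$.*

### 1.3 Better colevel bounds

We show that the loss $\rho_b$ can be removed and replaced by a gain of $b-c$. This is the simplest case of a more general principle. In bounds of this kind, the ambient space can be replaced by any subvariety $Z\subset X$, and an equation of degree $d$ and multiplicity $m$ along $Z$ counts as an equation of degree $d-m+1$.

The passage from Euler characteristics to individual cohomology groups follows del Angel and Esnault–Katz, and uses the Gysin lemma of [WZ]. The new work is the estimate for Euler characteristics.

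Over $\mathbf C$ we refine the pole order method of [DD] using the Hodge ideals of Mustață and Popa. Lemma 4.1 is a relative of their multiplicity estimate [MP1, Theorem E].

Over finite fields we use Dwork's operator [Dw], in the manner of Katz and Adolphson–Sperber [AS], and study its eigenvectors near the generic point of $Z$. The Laplace transform in §5.3 goes back to Dwork and Katz. The vanishing proved there is modelled on Skoda's theorem and on the $V$-filtration of [BMS].

## 2. Improved colevel bounds

**Situation 2.1.** Let $X\subsetneq\mathbf A^N$ be the zero set of $f_1,\dots,f_r$, and put $c=N-\dim X$. Let $Z\subset X$ be an irreducible closed subset of dimension $n$. Let $1\le m_i\le d_i$ be integers such that $\deg f_i\le d_i$ and $f_i$ vanishes to order at least $m_i$ at every point of $Z$. Put
$$e_i=d_i-m_i+1,$$
and number the equations so that $e_1\ge\dots\ge e_r$. In characteristic $p$, assume one of the following:

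- (a) all the $m_i$ equal $1$;
- (b) at its generic point, the ideal of $Z$ is generated by polynomials of degree at most $e_1$;
- (c) $p\ge\lceil n/e_1\rceil+4$.

Over $\mathbf C$ nothing further is assumed.

**Theorem 2.2** (beyond middle dimension). *In Situation 2.1, for $0\le j\le\dim X$, the colevel of $H_c^{\dim X+j}(X)$ is at least $\mu_j(n+c;e_1,\dots,e_c)$.*

**Theorem 2.3** (before middle dimension). *In Situation 2.1, for $c\le b\le r$, the colevel of $H_c^{N-b}(X)$ is at least $\mu_0(n+b;e_1,\dots,e_b)$.*

All other groups $H^i_c(X)$ vanish. By excision, the bound for $H^i_c(X)$ also holds for $H_c^{i+1}(\mathbf A^N\setminus X)$.

Taking $m_i=1$ and $Z$ a component of maximal dimension gives the following sharpening of Theorem 1.1.

**Corollary 2.4.** *Let $X$ be as in §1.2, in any characteristic. Then $H_c^{\dim X+j}(X)$ has colevel at least $\mu_j(N;d_1,\dots,d_c)$. For $c\le b\le r$, the group $H_c^{N-b}(X)$ has colevel at least $\mu_0(N+b-c;d_1,\dots,d_b)$.*

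For $Y\subset\mathbf P^N$, let $H^*(Y)_{\rm prim}$ be the cokernel of $H^*(\mathbf P^N)\to H^*(Y)$.

**Theorem 2.5.** *Let $Z\subset Y\subset\mathbf P^N$, with $\dim Z=n$. Suppose that their affine cones, with homogeneous $f_i$, are as in Situation 2.1. Then:*

1. *$H^{\dim Y+j}(Y)_{\rm prim}$ has colevel at least $\mu_j(n+1+c;e_1,\dots,e_c)$, for $0\le j\le\dim Y$;*
2. *$H^{N-b}(Y)_{\rm prim}$ has colevel at least $\mu_0(n+1+b;e_1,\dots,e_b)$, for $c\le b\le r$.*

The affine bounds are optimal in the following sense.

**Theorem 2.6.** *Fix $\Bbbk$ and integers $e_1\ge\dots\ge e_r\ge2$, $m_i\ge1$ and $1\le c\le r$.*

1. *For all $n\ge j\ge0$, some pair $Z\subset X$ with these invariants attains the bound of Theorem 2.2.*
2. *For $2\le c<b\le r$ and $n>b-c$, some such pair attains the bound of Theorem 2.3.*

*When all $m_i=1$, one can take $N=n+c$. So Corollary 2.4 is optimal in these ranges.*

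Every bound in Theorems 2.2 and 2.3 is at least $\mu_0(n+r;e_1,\dots,e_r)$. The trace formula therefore gives an arithmetic consequence.

**Corollary 2.7.** *If, in Situation 2.1, $X$ is defined over $\mathbf F_q$, then $q^{\mu_0(n+r;e_1,\dots,e_r)}$ divides $|X(\mathbf F_q)|$.*

**Remark 2.8.** Condition (b) holds whenever the tangent cones are nondegenerate. Precisely, let $P\in Z$ be general, and let $f_{i,P}$ be the part of degree $m_i$ of the Taylor expansion of $f_i$ at $P$. Suppose that every vector $v$ with $\partial_vf_{i,P}=0$ for all $i$ is tangent to $Z$. The divided derivatives of $f_i$ of order $m_i-1$ have degree at most $e_i$ and vanish on $Z$. Their differentials cut out $T_PZ$, so (b) holds.

We expect Theorems 2.2 and 2.3 to remain true when (a), (b) and (c) all fail, but we have not proved this.

### Conventions

Bold letters denote vectors, such as $\mathbf m=(m_i)$ and $\mathbf 1=(1,\dots,1)$. We use multi-index notation. Non-positive powers of an ideal are the unit ideal.

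## 3. A Gysin lemma and a statement on Euler characteristics

**Lemma 3.1** ([WZ, §3]). *Let $V\subset\mathbf P^N$ be locally closed, and let $B$ be a general hyperplane. The Gysin map $H_c^{i-2}(V\cap B)(-1)\to H_c^i(V)$ is surjective for $i>\dim V$.*

For induction we need hypotheses that pass to hyperplane sections. A *system* consists of data $f_1,\dots,f_s,Z,d_i,m_i$ as in Situation 2.1, without conditions (a)–(c), together with an integer $e\ge\max e_i$. The $f_i$ may be zero, but we require $h:=N-n\ge1$.

Let $\mathcal O$ be the local ring of $\mathbf A^N$ at the generic point of $Z$. A system is *admissible* if $\Bbbk=\mathbf C$ or one of the following holds.

- **(L)** $p\ge\lceil n/e\rceil+4$.
- **(G)** $\mathcal O$ has a system of parameters $g_1,\dots,g_h$, consisting of polynomials of degree at most $e$, such that each $f_i$ lies in $(g)^{m_i-1}$ and is integral over $(g)^{m_i}$.

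Situation 2.1 gives an admissible system with $e=e_1$. Indeed, (c) is (L), and (b) implies (G). In case (a) we may enlarge $Z$ to a component of $X$, since our bounds increase with $n$. Then $h$ general linear combinations of the $f_i$ generate a reduction of $(f_1,\dots,f_r)\mathcal O$, by Northcott–Rees, so (G) holds.

Admissibility survives the deletion of equations. If $n\ge1$, it also survives restriction to a general hyperplane $B$, with $Z$ replaced by a component of $Z\cap B$. This is because (G) spreads out to an open set meeting $Z$, and every component of $Z\cap B$ meets that set.

Put
$$\beta=\beta(n)=\max\Big\{0,\Big\lceil\frac{n-\sum_{i=1}^s(e_i-1)}{e}\Big\rceil\Big\}.$$
This number is at most $n$ and does not decrease when equations are deleted. It satisfies $j+\beta(n-j)\ge\beta(n)$ for $j\ge 0$.

For a complex variety $X$, put $\chi(X)=\sum_{i,a}(-1)^i\dim\operatorname{gr}_F^aH^i_c(X)\,t^a$.

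**Proposition 3.2.** *Let $X$ be the zero set of an admissible system.*

1. *If $\Bbbk=\mathbf C$, then $t^\beta$ divides $\chi(X)$.*
2. *If $\Bbbk=\overline{\mathbf F}_p$, there is a field of definition $\mathbf F_q$ such that $Q^\beta$ divides $|X(\mathbf F_Q)|$ for every power $Q$ of $q$.*

The next two sections prove this. We may assume that $\beta\ge1$ and that some $f_i$ is nonzero.

## 4. The Hodge case

Let $\Phi\ne0$ be a function on a smooth irreducible variety $A$, and let $F_k\mathcal O_A[1/\Phi]$ be Saito's Hodge filtration. It depends only on the reduced divisor of $\Phi$, vanishes for $k<0$, and is contained in $\Phi^{-k-1}\mathcal O_A$. We use three further facts.

**(H1)** If $A$ is an affine space, every class in $F^PH^i(\{\Phi\ne0\})$ is represented by a global section of $F_{i-P}\mathcal O_A[1/\Phi]\otimes\Omega^i_A$. This is [DSW, (1.1.1)] on projective space, restricted to $A$.

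**(H2)** Let $\varphi:A'\to A$ be a morphism of smooth irreducible varieties with $\varphi^*\Phi\ne0$. Then
$$F_k\mathcal O_{A'}[1/\varphi^*\Phi]\subset\mathcal O_{A'}\cdot\varphi^*F_k\mathcal O_A[1/\Phi].$$
For the inclusion of a smooth divisor this is [MP2, Theorem A]. In general, factor $\varphi$ through its graph and use that the filtration commutes with pullback by a projection.

**(H3)** Let $\pi:\tilde A\to A$ be a log resolution that is an isomorphism over $\{\Phi\neq0\}$, and let $E$ be the reduced total transform. Then $\omega_A\otimes F_k\mathcal O_A[1/\Phi]$ is the image of $R^0\pi_*C^\bullet$, where $C^\bullet$ is the de Rham complex with terms
$$C^{-a}=\Omega_{\tilde A}^{\dim A-a}(\log E)\otimes\pi^*F_{k-a}\mathcal D_A .$$
Over $\{\Phi\ne0\}$, the map is the right action of $\mathcal D_A$ on top forms. See [MP1, Introduction].

**Lemma 4.1.** *Let $h\ge2$ and $\Phi_0=\sum_{|\alpha|=m}b_\alpha z^\alpha$, on the affine space $A$ with coordinates $z_1,\dots,z_h$ and $b_\alpha$. Then*
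$$F_k\mathcal O_A[1/\Phi_0]\subset(z,b)^{m(k+1)-h}\,\Phi_0^{-k-1}.$$

*Proof.* Let $\pi$ be the blow-up of $\{z=0\}$, with exceptional divisor $E_0$. The strict transform $S\sim-mE_0$ of $\{\Phi_0=0\}$ is smooth and transverse to $E_0$, because $\Phi_0$ is linear in $b$. So $\pi$ is a log resolution. The complex $C^\bullet$ is contained in the complex with terms
$$K^{-a}=\bigoplus_{|\gamma|\le k-a}\Omega^{\dim A-a}_{\tilde A}(\log E_0)\big((k-a-|\gamma|+1)S\big)\otimes\partial^\gamma,$$
and the two complexes agree over $\{\Phi_0\ne0\}$.

The bundle $\Omega^1_{\tilde A}(\log E_0)$ is the sum of $\mathcal O(E_0)^{\oplus h}$ and a trivial bundle. Each $K^{-a}$ is therefore a sum of line bundles $\mathcal O(iE_0)$ with $i\le h-m<h$. These have no higher direct images, so $R^0\pi_*K^\bullet$ is a quotient of $\pi_*K^0$. By (H3),
$$F_k\mathcal O_A[1/\Phi_0]\subset\sum_{|\gamma|+j=k}\partial^\gamma\big((z)^{m(j+1)-h}\Phi_0^{-j-1}\big).$$
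Since $\Phi_0$ has order $m+1$ at the origin, every element on the right has order at least $-h-k-1$ there. Multiplying by $\Phi_0^{k+1}$ gives the result. ∎

*Proof of Proposition 3.2(1).* We first make two reductions.

Homogenize each $f_i$ to a form $\tilde f_i$ of degree $d_i$. Then
$$(t-1)\chi(X)=\chi(\{\tilde f=0\})-\chi(\{\tilde f=x_0=0\}).$$
The two systems on the right have multiplicities at least $m_i$ along subvarieties of dimensions $n+1$ and $n$. So we may assume that the $f_i$ are forms.

Next choose $m>\max m_i$ and a new variable $u$. Replace $f_i$ by $u^{m-m_i}f_i$ and $Z$ by $Z\times\{0\}$. This preserves $n$ and the $e_i$, and changes $\chi(X)$ to $t^N+(t-1)\chi(X)$. So we may assume that all $m_i=m$ and that $h\ge2$.

Put $\Phi=\sum y_if_i$ and $V=\{\Phi\ne0\}\subset\mathbf A^{N+s}$. Then
$$\chi(V)=(t^N-\chi(X))(t-1)t^{s-1}.$$
It suffices to show that $H^*_c(V)$ has colevel at least $\beta+s-1$. By Poincaré duality, this means that $F^PH^i(V)\ne0$ implies $N+1-P\ge\beta$.

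Put $w=i-P+1$. By (H1), a nonzero class in $F^PH^i(V)$ is represented by a form with coefficients in $F_{w-1}$. The torus acting by $(x,y_i)\mapsto(\lambda x,\lambda'\lambda^{-d_i}y_i)$ preserves $V$ and the filtration, and acts trivially on cohomology. So we may take the form to be invariant. Let $g(x)\,y^v\,dx_I\,dy_J/\Phi^w$ be one of its nonzero terms. Invariance gives
$$|v|+|J|=w,\qquad \deg g+|I|=\mathbf d\cdot v+\sum_{i\in J}d_i.$$

Near a general point of $Z$, let $z_1,\dots,z_h$ generate the ideal of $Z$, and write $f_i=\sum_{|\alpha|=m}a_{i\alpha}z^\alpha$. Then $\Phi$ is the pullback of $\Phi_0$ under $b_\alpha=\sum_iy_ia_{i\alpha}$. By (H2) and Lemma 4.1, the numerators of our form lie in $(z,y)^{mw-h}$. So $g$ vanishes along $Z$ to order at least $mw-h-|v|$, and $\deg g\ge mw-h-|v|$.

Combining these relations gives
$$n\le(N-|I|)+\sum_ie_iv_i+\sum_{i\in J}(e_i-1).$$
Hence $N-|I|+|v|\ge\beta$. Since $i=|I|+|J|$, the left side equals $N+1-P$. ∎

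## 5. The Frobenius case

### 5.1 Dwork's operator

We prove Proposition 3.2(2) by induction on $N+s$. Choose general affine coordinates, so that every coordinate subspace of codimension $a\le n$ inherits an admissible system with $\dim Z=n-a$. Choose $\mathbf F_q$ so that all the data are defined over it and it serves for all the smaller systems.

Let $W=W(\mathbf F_q)$, with Frobenius $\sigma$. We lift polynomials by lifting their coefficients to Teichmüller representatives, and keep their names. Let $\phi$ act by $\sigma$ on $W$ and raise every variable to the $p$-th power. Define
$$\kappa\Big(\sum a_ux^u\Big)=\sum\sigma^{-1}(a_{pu+(p-1)\mathbf 1})\,x^u .$$
Then $\kappa(\phi(a)b)=a\kappa(b)$. Inverting $a$ modulo a power of $p$ is the same as inverting $\phi(a)$, so $\phi$ and $\kappa$ extend to $p$-adically completed localizations.

Let $\gamma$ be a zero of $\sum_j t^{p^j}/p^j$ of order $1/(p-1)$. Put
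$$\varpi=\gamma^{p-1}\in p\mathbf Z_p^\times,\qquad \epsilon_j=\gamma^{-p^j}\sum_{i\le j}\gamma^{p^i}/p^i .$$
Then $\epsilon_0=1$, and $\epsilon_j\in\mathbf Z_p$ has order $p^j-j-1$. With $\Phi=\sum y_if_i$, define
$$G=\exp\sum_{j\ge0}\frac{\phi^j(\Phi)}{p^j},\qquad\Theta=\exp\sum_{j\ge0}\epsilon_j\phi^j(\Phi),\qquad \psi\Big(\sum\zeta_wy^w\Big)=\sum\varpi^{|w|}\kappa(\zeta_{pw})y^w .$$
The series $G$ is a product of Artin–Hasse exponentials, so its coefficients are integral. Put $\Psi\xi=\psi(G\xi)$. Substituting $y_i^p/\varpi$ for $y_i^p$ in $\phi(\Theta)$ gives $\Theta/G$. Therefore
$$\Theta\cdot\Psi\xi=\psi(\Theta\xi).\tag{5.1}$$

Let $B$ be the module of series $\xi=\sum_{w\ge\mathbf 1}\xi_wy^w$ such that $\xi_w\in W[x]$, $\deg\xi_w\le\mathbf d\cdot w-N$ and $\xi_w\to0$. The operator $\Psi$ preserves $B$. It is compact, because $p^{|w|}$ divides $(\Psi\xi)_w$.

Let $Q=p^\nu$ be a power of $q$, and put $G_Q=\prod_{j<\nu}\phi^j(G(x,\gamma y))$, where $\phi$ fixes $\gamma$. At Teichmüller points, $G_Q$ computes a nontrivial additive character of $\mathbf F_Q$ applied to $\Phi$ [Dw]. The $W$-linear trace of $\Psi^\nu$ is the sum of the coefficients of $G_Q$ at the monomials whose exponents are all positive multiples of $Q-1$. Summing over the points of each coordinate subspace gives
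$$(Q-1)^{N+s}\operatorname{Tr}(\Psi^\nu\mid B)=Q^s\sum_{I,J}\pm Q^{N-|I|}\,|X_{I,J}(\mathbf F_Q)|.$$
Here $X_{I,J}$ is the zero set of $(f_i)_{i\in J}$ in the coordinate subspace $\mathbf A^I$.

By induction, $Q^\beta$ divides every summand except possibly $|X(\mathbf F_Q)|$. The summands with $N-|I|\ge n$ or $J=\emptyset$ need no induction. By the spectral theory of compact operators [Se], it remains to prove the following.

**Claim.** *Every nonzero eigenvalue of the $\mathbf Z_p$-linear operator $\Psi$ on $B$ has order at least $s+\beta$.*

Let $R$ be the $p$-adic completion of the local ring of $W[x]$ at the generic point of $Z$. It is regular of dimension $h+1$. Given lifts $f_i^\circ\in R$ of the $f_i$, put
$$\Theta^\circ=\exp\sum_i\big(y_if_i^\circ+\tau(y_if_i^\circ)^2\big),\qquad\xi^\circ=\xi\,\Theta/\Theta^\circ,$$
where $\tau=1$ if $p=2$ and $\tau=0$ otherwise. The orders of the $\epsilon_j$ show that $\log(\Theta/\Theta^\circ)$ is divisible by $p$. Hence
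$$\Theta/\Theta^\circ\in1+pR[[y]],\qquad \xi^\circ\equiv\xi\pmod p.\tag{5.2}$$

### 5.2 Proof of the Claim under (L)

Here $1\le\beta\le p-4$, so $p\ge5$. Let $z_1,\dots,z_h$ lift regular parameters of $R/p$. Put
$$I=(z),\qquad\mathfrak P=(p,z),\qquad\mathfrak q_a=\sum_{i\ge0}p^iI^{a-pi}.$$
Then $\mathfrak q_a\mathfrak q_b\subset\mathfrak q_{a+b}$ and $\phi(I)\subset\mathfrak q_p$. A monomial in $z$ of degree greater than $p(a-1)-h$ lies in $(z_1^p,\dots,z_h^p)^{a-h}\subset\phi(\mathfrak P^{a-h})R$. Consequently
$$\kappa(\mathfrak q_{pa-p+1-h})\subset\mathfrak P^{a-h}.\tag{5.3}$$

Choose $f_i^\circ\in I^{m_i}$. By (5.1), we have $(\Psi\xi)^\circ=\Psi^\circ\xi^\circ$, where $\Psi^\circ=\psi\circ G^\circ$ and
$$G^\circ=\prod_i\vartheta(y_if_i^\circ)\exp(y_i^p\delta_i),\qquad\vartheta(t)=\exp(t+t^p/p),\qquad\delta_i=\frac{\phi(f_i^\circ)-(f_i^\circ)^p}p-\epsilon_1\phi(f_i^\circ).$$
Since $R/I^a$ has no $p$-torsion, $\delta_i\in\mathfrak q_{p(m_i-1)}$.

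By Dwork's estimate [Dw, §4], the coefficient of $t^j$ in $\vartheta$ has order at least $-j(2p-1)/(p^2(p-1))$. It is integral for $j<p^2$. The same two statements hold for $\exp(t^p)$.

Put $\lambda(k)=0$ for $k<p$ and $\lambda(k)=\lfloor3k/p\rfloor$ otherwise. Let $w,l\ge\mathbf 1$ and $k=|w|-s$. The coefficient $G^\circ_{pw-l}$ involves at most $w_i-1$ factors $\delta_i$. The $i$-th factor of $G^\circ$ contributes no denominator if $w_i\le p$. Otherwise it contributes a denominator of order at most $3(w_i-1)/p$. Thus
$$G^\circ_{pw-l}\in p^{-\lambda(k)}\,\mathfrak q_{\mathbf m\cdot(pw-l)-pk}.\tag{5.4}$$

Inside $L=y_1\cdots y_sR[[y]]$, define
$$S_0=\{\xi:\xi_w\in\mathfrak q_{\mathbf m\cdot w-h-p+1}\text{ for all }w\},$$
$$V=\{\xi:\xi_w\in I^{\mathbf m\cdot w-h-\beta+1}\text{ for all }w,\ \text{ and }\xi_w=0\text{ for }|w|\ge s+\beta\}.$$
Then $V\subset S_0$, and $L/V$ has no $p$-torsion. For $\xi\in S_0$, formulas (5.3) and (5.4) give
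$$(\Psi^\circ\xi)_w\in p^{s+k-\lambda(k)}\mathfrak P^{\mathbf m\cdot w-h-k}\subset\sum_{k'\ge k}p^{s+k'-\lambda(k')}I^{\mathbf m\cdot w-h-k'}.$$
The terms with $k'<\beta$ contribute to $V$. For $k'\ge\beta$ we have $k'-\lambda(k')-\lfloor k'/p\rfloor\ge\beta$, because $\beta\le p-4$. Those terms therefore contribute to $p^{s+\beta}S_0$.

Put $C=(s+p)\max m_i$ and $S=S_0+p^CL$. In an element of $p^CL$, the terms $y^l$ with $\mathbf m\cdot l\le pC$ lie in $S_0$. The remaining terms affect only coefficients with $k>p$, so $\Psi^\circ$ sends them into $p^{s+\beta+C}L$. Therefore
$$\Psi^\circ S\subset V+p^{s+\beta}S .$$

No nonzero element of $B/p$ lies in the image of $V$. Indeed, a nonzero coefficient of such an element would have $|w|<s+\beta$. Comparing its order along $Z$ with its degree would give $\mathbf m\cdot w-h-\beta+1\le\mathbf d\cdot w-N$. This implies $n\le\sum(e_i-1)+e(\beta-1)$, contrary to the definition of $\beta$.

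Now let $B_S=\{\xi\in B:\xi^\circ\in S\}$, which contains $p^CB$. For $\xi\in B_S$, write $(\Psi\xi)^\circ=\eta+p^{s+\beta}\eta'$ with $\eta\in V$ and $\eta'\in S$. Suppose that $\eta\notin p^{s+\beta}V$. Divide by the largest power of $p$ dividing $\eta$ and reduce modulo $p$. By (5.2), the result is a nonzero element of $B/p$ in the image of $V$, which is impossible. Hence $\Psi B_S\subset p^{s+\beta}B_S$, and the Claim follows. ∎

### 5.3 Proof of the Claim under (G)

Introduce variables $t_1,\dots,t_h$, treated like the $y_i$, and replace $\Phi$ by $\Phi+\sum t_kg_k$. Let $B^+$ consist of the series $\sum_{w\ge\mathbf 1,\,v\ge0}\xi_{w,v}y^wt^v$ with $\xi_{w,v}\to0$ and
$$\deg\xi_{w,v}\le\mathbf d\cdot w+e|v|-N .$$
Setting $t=0$ gives a $\Psi$-equivariant surjection $B^+\to B$. So every nonzero eigenvalue on $B$ also occurs on $B^+$.

Fix such an eigenvalue, and let $M\subset B^+$ be the kernel of its minimal polynomial over $\mathbf Q_p$, evaluated at $\Psi$. Then $M$ is nonzero, saturated and of finite rank, and $p^{C_0}M\subset\Psi M$ for some $C_0$.

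We write $\Theta=\Theta_y\Theta_t$, and similarly for $G$ and $\Theta^\circ$, using the $g_k$ as their own lifts in $\Theta^\circ_t$. By (5.2), the coefficients of degree $j$ in $(y,t)$ of $(\Theta/e^\Phi)^{\pm1}$ have order at least $-j/p$.

Let $A$ be the $p$-adic completion of $R[1/g_1\cdots g_h]$. Let $\mathcal H$ be the $p$-adic completion of the local cohomology module $H^h_{(g)}(R)$. Since $g_1,\dots,g_h,p$ is a regular sequence, $\mathcal H$ has no $p$-torsion. The natural map $A\to\mathcal H$ kills the elements that have no pole along some $g_k$, and $\kappa$ descends to $\mathcal H$.

Let $\mathcal E$ be the space of series $\zeta=e^{t\cdot g}\sum a_vt^v$ with $a_v\in A[1/p]$ and $\operatorname{ord}a_v+|v|/p$ bounded below. The derivation $\partial_k=\partial/\partial t_k$ acts on the second factor as $g_k+\partial_k$. On that factor $\partial_k$ is topologically nilpotent, since $1/p<1/(p-1)$. So $\partial_k$ is invertible on $\mathcal E$, and for $u\ge\mathbf 1$,
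$$(\partial^{-u}\zeta)(0)=\sum_v(-1)^{|v|}\frac{(u+v-\mathbf 1)!}{(u-\mathbf 1)!}\,a_v\,g^{-u-v}.\tag{5.5}$$

Suppose that all $a_v$ lie in $R[1/p]$. We say that $\zeta$ has *depth $\ge b$* if (5.5) vanishes in $\mathcal H[1/p]$ for all $u\ge\mathbf 1$ with $|u|<b$. This condition is $R[1/p]$-linear. Each $\partial_k$ raises depth by one, because $(\partial^{-u}\partial_k\zeta)(0)$ has no pole along $g_k$ when $u_k=1$.

**Lemma 5.1.** *For $\xi\in M$, the coefficient $(\Theta\xi)_w$ of $y^w$ has depth at least $\mathbf m\cdot w$.*

*Proof.* Put $\mathcal L_u(\zeta)=(\partial^{-\mathbf 1}(t^{u-\mathbf 1}\zeta))(0)$. By (5.5), this equals $\pm(u-\mathbf 1)!\,(\partial^{-u}\zeta)(0)$.

The operator $\psi$ in the variables $t$ preserves $\mathcal E$, since $\psi(\Theta_t\eta)=\Theta_t\psi(G_t\eta)$ and $G_t$ is integral. Write $t^{pu}\zeta=\prod_k(t_k\partial_k)\,\eta$ with $\eta\in\mathcal E$. Applying $\psi$ and using $\psi\circ t_k\partial_k=p\,t_k\partial_k\circ\psi$, we get
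$$\varpi^{|u|}\mathcal L_u(\psi\zeta)=p^h\kappa\,\mathcal L_{pu}(\zeta).$$
Let $Q=p^j$ and $\xi'=\xi\,\Theta/e^\Phi$. Iterating this identity and using (5.1), we find
$$\mathcal L_u\big((\Theta\Psi^j\xi)_w\big)=p^{hj}\,\varpi^{(|w|-|u|)\frac{Q-1}{p-1}}\,\kappa^j\sum_{l\le Qw,\ v}\pm\,\xi'_{l,v}\,\frac{(Qu+v-\mathbf 1)!}{(Qw-l)!}\cdot\frac{f^{Qw-l}}{g^{Qu+v}}.$$
Fix $u,w$ with $|u|<\mathbf m\cdot w$. By Legendre's formula, the total factor multiplying $f^{Qw-l}/g^{Qu+v}$ has order at least
$$\frac{|l|+|v|}{p(p-1)}-O(\log(Q+|v|)).$$
When $\mathbf m\cdot l+|v|>Q/2$, this bound grows at least linearly in $Q$.

For the other terms we use (G). Each $f_i$ satisfies an integral equation over $(g)^{m_i}$ modulo $p$, and the $\nu$-th power of this equation holds modulo $p^\nu$. So there is a constant $C_1$ such that
$$f^{a}\in(g)^{\mathbf m\cdot a-C_1\nu}+p^\nu R\qquad\text{for all }a\text{ and }\nu .$$
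If $\mathbf m\cdot l+|v|\le Q/2$, then $\mathbf m\cdot(Qw-l)\ge|Qu+v|+Q/2$. Elements of $(g)^{|b|}/g^b$ vanish in $\mathcal H$. So the class of $f^{Qw-l}/g^{Qu+v}$ is divisible by $p^{\lfloor Q/2C_1\rfloor}$.

Thus the order of $\mathcal L_u((\Theta\Psi^j\xi)_w)$ in $\mathcal H[1/p]$ grows at least linearly in $p^j$, uniformly in $\xi$. Since $p^{C_0j}M\subset\Psi^jM$, the lemma follows. ∎

Put $\nabla_k=\partial_k+2\tau g_k^2t_k$ and $D_k=g_k+\nabla_k$, so that $\partial_k\circ\Theta_t^\circ=\Theta_t^\circ\circ D_k$. These operators commute with each other, and $\nabla_k^p\equiv0\pmod p$.

**Lemma 5.2.** *Let $\eta\in R[[t]]$ and $v\ge0$, and suppose that $\eta$ reduces modulo $p$ to a polynomial of degree at most $|v|$. If $\Theta_t^\circ\eta$ has depth at least $b$, then $\eta_v\in(g)^{b-h}+pR$.*

*Proof.* We may assume $b>h$. Take $a\ge\mathbf 1$ with $|a|=b-1$. The $D_k$ are invertible on $A[[t]]$, so we may put $\eta'=D^{-a}\eta$.

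The image of $\Theta_t^\circ\eta'$ in $\mathcal H[1/p][[t]]$ is killed by each $\partial_k^{a_k}$. It is therefore a polynomial, whose derivatives at $0$ are the classes of $(\partial^{-u}\Theta_t^\circ\eta)(0)$ for $\mathbf 1\le u\le a$. These vanish by hypothesis. Hence $\eta'$ vanishes in $\mathcal H[[t]]$.

Modulo $p$, the coefficient of $t^v$ in $\eta'$ is $\eta_v/g^a$. So $\eta_v\in(g_1^{a_1},\dots,g_h^{a_h})$ in $R/p$. As $g$ is a regular sequence, the intersection of these ideals over all $a$ is $(g)^{b-h}$. ∎

**Lemma 5.3.** *If $\xi\in M\setminus pM$, then $\xi_{w,v}\not\equiv0\pmod p$ for some $(w,v)$ with $|w|+|v|\ge s+\beta$.*

*Proof.* By (G), we may choose $f_i^\circ=P_i(g)$, where $P_i$ is a form of degree $m_i-1$ with coefficients in $R$. Put
$$\mathcal U=\Theta_y^\circ\exp\Big(-\sum_i\big(y_iP_i(D)+\tau m_iy_i^2P_i(D)^2\big)\Big),\qquad\eta=\mathcal U\xi^\circ .$$
Then $\Theta_t^\circ\eta$ is obtained from $\Theta\xi$ by applying a series in $y$ whose coefficient of $y^j$ is a form of degree $(\mathbf m-\mathbf 1)\cdot j$ in $\partial$. By Lemma 5.1, $(\Theta\xi)_w$ has depth at least $(\mathbf m-\mathbf 1)\cdot w+s$. Hence so does $\Theta_t^\circ\eta_w$.

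We claim that $\mathcal U$ preserves $R[[y,t]]$ and that
$$\mathcal U\equiv1+\sum_{0<|j|\le|\alpha|}r_{j,\alpha}\,y^j\,\partial^\alpha/\alpha!\pmod p,\qquad r_{j,\alpha}\in R.\tag{5.6}$$
Expand $P_i(D)-f_i^\circ=\sum_{\alpha\ne0}P_{i\alpha}\nabla^\alpha$. If $p$ is odd, then $\nabla=\partial$, and $(\partial^\alpha)^\nu/\nu!$ is an integer multiple of $\partial^{\nu\alpha}/(\nu\alpha)!$. This gives (5.6).

Let $p=2$. Since $\nabla_k^2\equiv0\pmod2$, we have $\exp(-y_iP_{i\alpha}\nabla^\alpha)\equiv1-y_iP_{i\alpha}\partial^\alpha$ whenever $|\alpha|\ge2$. The terms with $|\alpha|=1$ give $\exp(-\sum a_k\nabla_k)$, where $a_k=\sum_iy_i(\partial_kP_i)(g)$. This operator is the translation $t\mapsto t-a$, followed by multiplication by
$$\exp\Big(\sum g_k^2a_k^2-2\sum g_k^2t_ka_k\Big).$$
By Euler's identity, $\sum g_k^2a_k^2\equiv\sum(m_i-1)(y_if_i^\circ)^2\pmod 2$. Modulo $2$, this cancels the remaining part $\sum y_i^2\big((f_i^\circ)^2-m_iP_i(D)^2\big)$ of $\log\mathcal U$. The exponential of twice an integral operator without constant term in $y$ is congruent to $1$. So (5.6) holds for $p=2$ as well.

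Among the $(w,v)$ with $\xi_{w,v}\not\equiv0$, maximize $|w|+|v|$, and then maximize $|v|$. By (5.2) and (5.6), $\eta_w$ reduces to a polynomial of degree $|v|$, and $\eta_{w,v}\equiv\xi_{w,v}$. By Lemma 5.2, the nonzero polynomial $\xi_{w,v}\bmod p$ vanishes along $Z$ to order at least $(\mathbf m-\mathbf 1)\cdot w+s-h$. This order is at most its degree, so
$$(\mathbf m-\mathbf 1)\cdot w+s-h\le\mathbf d\cdot w+e|v|-N .$$
It follows that $n\le\sum(e_i-1)+e(|w|-s+|v|)$, which is the assertion. ∎

Now let $0\ne\xi\in M$, and write $\Psi\xi=p^a\xi_1$ with $\xi_1\in M\setminus pM$. The coefficient $(\Psi\xi)_{w,v}$ is divisible by $p^{|w|+|v|}$. So Lemma 5.3, applied to $\xi_1$, gives $a\ge s+\beta$. Thus $\Psi M\subset p^{s+\beta}M$. This proves the Claim, and with it Proposition 3.2. ∎

## 6. Proofs of main theorems

**Lemma 6.1.** *For an admissible system, put $U=\{f_1\cdots f_s\ne0\}\subset\mathbf A^N$. Then $H^i_c(U)=0$ for $i<N$, and $H_c^{N+j}(U)$ has colevel at least $j+\beta(n-j)$ for $j\ge0$.*

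*Proof.* The vanishing is Artin's theorem together with Poincaré duality. For the bounds we use induction on $n$, the case $n=0$ being Deligne's theorem. For $j\ge1$, Lemma 3.1 reduces the assertion to the case $(n-1,j-1)$. In particular, all the groups with $j\ge1$ have colevel at least $\beta$.

By inclusion–exclusion and Proposition 3.2, $t^\beta$ divides $\chi(U)$, or $Q^\beta$ divides $|U(\mathbf F_Q)|$ for all powers $Q$ of some $q$. In the Hodge case, this gives $\operatorname{gr}_F^aH_c^N(U)=0$ for $a<\beta$.

In the Frobenius case, the trace of the $\nu$-th power of Frobenius on $H^N_c(U)$ is divisible by $q^{\nu\beta}$ for all $\nu\ge1$. At each $p$-adic place, the generating series of these traces then has no pole in the disc $|t|<|q|^{-\beta}$. So the eigenvalues, which are algebraic integers, are divisible by $q^\beta$. ∎

*Proof of Theorem 2.3.* We use only that the system is admissible with $e=e_1$. Put $U_J=\{\prod_{i\in J}f_i\ne0\}$. The group $H_c^{N-b}(X)$ embeds in $H_c^{N-b+1}(\mathbf A^N\setminus X)$. By the spectral sequence of the covering by the sets $\{f_i\neq0\}$, the latter group is filtered by subquotients of the groups $H_c^{N-b+|J|}(U_J)$.

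By Lemma 6.1, only the sets $J$ with $|J|=b+j$ and $j\ge0$ contribute. Their contributions have colevel at least
$$j+\max\Big\{0,\Big\lceil\frac{n-j-\sum_{i\in J}(e_i-1)}{e_1}\Big\rceil\Big\}.$$
Since $\sum_{i\in J}(e_i-1)\le\sum_{i\le b}(e_i-1)+j(e_1-1)$, this is at least $\mu_0(n+b;e_1,\dots,e_b)$. The same argument shows that $H_c^{N-b}(X)=0$ for $b>r$. ∎

*Proof of Theorem 2.2.* For $j>n$ the bound is $j$, which is Deligne's theorem. Otherwise, let $L$ be a general affine subspace of codimension $j$. Applying Lemma 3.1 $j$ times gives a surjection
$$H_c^{\dim X-j}(X\cap L)(-j)\to H_c^{\dim X+j}(X).$$
The section $X\cap L$ has codimension $c$ in $L$, and it carries an admissible system with $n-j$ in place of $n$. Apply the previous proof with $b=c$. ∎

*Proof of Theorem 2.5.* Let $U_J\subset\mathbf P^N$ be the complement of $\{\prod_{i\in J}f_i=0\}$, and let $\hat U_J\subset\mathbf A^{N+1}$ be its preimage. The $\mathbf G_m$-bundle $\hat U_J\to U_J$ has torsion Chern class. So $H^i_c(U_J)$ embeds in $H_c^{i+1}(\hat U_J)$, and Lemma 6.1 applies to $U_J$ with $n+1$ in place of $n$. Since $H^i(Y)_{\rm prim}$ embeds in $H_c^{i+1}(\mathbf P^N\setminus Y)$, the proof of Theorem 2.3 gives (2).

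The Gysin map is induced by the purity morphism, which is functorial for $\Lambda_{\mathbf P^N}\to\Lambda_Y$. It therefore descends to primitive quotients. The proof of Theorem 2.2, with general linear subspaces of $\mathbf P^N$, now gives (1). ∎

## 7. Two examples

**Example 7.1** (proof of Theorem 2.6). We take products of varieties of two kinds.

*First kind.* For $e\ge2$ and $\nu\ge1$, write $\nu=\nu_0+ke$ with $1\le\nu_0\le e$. Let $g_0=x_1\cdots x_{\nu_0}-1$ if $\nu_0\ge2$, and $g_0=x(x-1)$ if $\nu_0=1$. Let $g$ be the sum of $g_0$ and $k$ monomials, each a product of $e$ new variables. We claim that $H_c^{\nu-1}(\{g=0\})$ has $\Lambda(-k)$ as a subquotient.

This is clear for $k=0$. For the inductive step, the hypersurface $\{g+u_1\cdots u_e=0\}$ has the closed subset
$$C=\{g=0\}\times\mathbf A^1\times\{u_2\cdots u_e=0\},$$
with complement $\mathbf A^\nu\times\mathbf G_m^{e-1}$. By the Künneth formula, $H_c^{\nu+e-1}(C)$ contains $H_c^{\nu-1}(\{g=0\})(-1)$. The group $H_c^{\nu+e}$ of the complement vanishes if $\nu\ge2$. If $\nu=1$ it has dimension one, while $H^0_c(\{g=0\})$ has dimension two. Excision proves the claim.

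For $m=1$, we use the hypersurface $\{g=0\}$, with $Z$ one of its components. For $m\ge2$, we use $\{u^{m-1}g=0\}\subset\mathbf A^{\nu+1}$, with $Z$ a component of $\{u=g=0\}$. Its group $H_c^\nu$ contains $H^1_c(\mathbf G_m)\otimes H_c^{\nu-1}(\{g=0\})$. In both cases $\dim Z=\nu-1$, the multiplicity is at least $m$, and the middle cohomology has the subquotient $\Lambda(-k)$.

*Second kind.* For $c\le i\le b$, choose $1\le\nu_i\le e_i-1$. In $N'=1+\sum\nu_i$ variables, take the equations
$$z^{m_i}(x_{i1}\cdots x_{i\nu_i}-1)=0,$$
and let $Z=\{z=0\}$. The zero set has codimension one. Its open subset $\{z\ne0\}$ is a torus of dimension $N'-(b-c+1)$. By excision, the cohomology of the zero set in that degree contains $\Lambda$.

For (1), take the product of $\mathbf A^j$ and $c$ varieties of the first kind, with parameters $(e_i,m_i,\nu_i)$. For (2), take the product of $c-1$ varieties of the first kind and one of the second kind. Set the unused equations equal to zero.

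In the factors of the first kind with $i\ge2$, require $\nu_i\le e_i$. Choose the $\nu_i$ so that $\dim Z=n$, with $\nu_1=1$ unless all the other $\nu_i$ are maximal. In each case the asserted bound equals $\lceil\nu_1/e_1\rceil-1$. By the Künneth formula it is attained, after adding $j$ in case (1). ∎

**Example 7.2.** Let $a\ge4$, and let $X$ be the variety of $a\times a$ matrices whose principal minors of size $a-1$ vanish. It has codimension $4$; see [WZ, §6]. Consider $H_c^{a^2-a+i}(X)$ for $0\le i\le a-4$. Theorem 1.1 bounds its colevel by $\max\{2,i+1\}$, and Corollary 2.4 gives $i+2$.

Now let $Z$ be the locus of matrices of rank at most $\rho$, where $1\le\rho\le a-2$. Then $n=\rho(2a-\rho)$, and each equation has multiplicity at least $a-1-\rho$ along $Z$. So we may take every $e_i$ equal to $\rho+1$. The minors of size $\rho+1$ show that condition (b) holds. In every characteristic, Theorem 2.3 therefore gives colevel at least
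$$\Big\lceil\frac{\rho(a-\rho+i)}{\rho+1}\Big\rceil .$$
For $a=100$ and $\rho=9$, every cohomology group of $X$ has colevel at least $82$. In the lowest degree, Theorem 1.1 and Corollary 2.4 give only $2$.
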